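# Heritable Risk and Reproductive Value: A Short Proof of the Heller–Robson Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller and Robson (2021) determine the long-run growth rate of a population whose members inherit their parents' realized birth rates. They do so by studying the global stability of the nonlinear dynamics of the population shares. We prove their full theorem without examining these shares. When each agent is weighted by her reproductive value, the population obeys a single scalar linear equation, and its weighted size stays within a constant factor of its actual size. The treatment of heritable risk then needs only the intermediate value theorem, one differentiation, and Jensen's inequality.

## 1 Introduction

The attitudes to risk that natural selection favors depend on how outcomes are correlated across agents. Robson (1996) found that, with discrete generations, a risk shared by everyone is worse for growth than the same risk borne independently. Robatto and Szentes (2017) found that the difference vanishes in continuous time, where each kind of risk contributes its mean. Heller and Robson (2021) added heritable risk, whose realization passes from parent to child and lasts until it is redrawn. Their main theorem characterizes its contribution to growth, and shows that this contribution exceeds the mean and rises with every mean-preserving spread. This paper gives a short, elementary proof of that theorem.

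**Highlights of the proof.** Existing arguments obtain the growth rate from the long-run composition of the population. They control this composition by a stability theorem, by spectral theory, or by coupling and entropy estimates (see Section 5). We remove this step. Counting agents with fixed positive weights does not change the long-run growth rate, so we may use whichever weights are convenient. For one explicit choice, the weighted population grows at the same rate whatever its composition. These weights are convex in the birth rate, which yields the comparisons between lotteries.

The weights are Fisher's (1930) reproductive values, and the exponential growth of their total is classical. Our contribution is to derive every assertion of the theorem from them directly, with no convergence or spectral theorem for the population dynamics.

**Structure.** Section 2 works through an example. Section 3 sets out the model, and Section 4 states the theorem. Section 5 compares the argument with earlier work, and Section 6 concludes. Appendix A contains the complete proof.

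## 2 Informal Treatment of the Argument

Suppose that nobody dies and that the birth rate is 3 or 7 per century, with equal probabilities. If this risk is idiosyncratic or aggregate, the growth rate is the mean, 5.

Now let the risk be heritable, and let each agent redraw at rate 3. The masses of agents with the low and the high birth rate satisfy

$$
\dot w_\ell=1.5\,w_\ell+1.5\,w_h,\qquad \dot w_h=1.5\,w_\ell+5.5\,w_h .
$$

The current growth rate of the head count $w=w_\ell+w_h$ depends on the mix of agents. If we instead count each high-rate agent three times, then $V=w_\ell+3w_h$ satisfies

$$
\dot V=6w_\ell+18w_h=6V .
$$

Hence $V(t)=V(0)e^{6t}$. Since $w\le V\le 3w$, the long-run growth rate of the population is 6. We never needed to know whether the mix converges.

## 3 Model

We use the model of Heller and Robson (2021). There is a continuum of agents, whose mass at time $t\ge0$ is $w(t)$, with $w(0)=1$. Agents die at rate $\delta\ge0$. An agent's birth rate is the sum of three nonnegative components, each with finite support.

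1. The *heritable* component is copied from the parent. It is redrawn at rate $\lambda>0$ (their $\lambda_x$) from a lottery $\boldsymbol x$ with mean $\mu_x$. This lottery takes the values $0\le x_1<\dots<x_n$, where $n\ge2$, with probabilities $q_1,\dots,q_n>0$.
2. The *idiosyncratic* component averages exactly $\mu_y$ among the agents who have any given heritable component.
3. The *aggregate* component $\boldsymbol z(t)$ is common to all agents. It is redrawn at the times of a Poisson process with rate $\lambda_z>0$, independently, from a distribution $q_z$ with mean $\mu_z$.

Let $w_k(t)\ge0$ be the mass of agents with heritable component $x_k$, so that $w=\sum_k w_k$. The initial composition is arbitrary. Write $c(t)=\mu_y+\boldsymbol z(t)-\delta$. The masses are continuous in $t$, and between jumps of $\boldsymbol z$ they obey

$$
\dot w_k=\bigl(x_k+c(t)\bigr)w_k-\lambda w_k+\lambda q_k w . \tag{1}
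$$

We use two textbook facts, both of which the original proof also needs.

First, for an irreducible continuous-time Markov chain with finitely many states, the time average of a function of the state converges almost surely to its mean under the invariant distribution (Norris, 1997, Theorem 3.8.1). The process $\boldsymbol z$ is such a chain, with invariant distribution $q_z$. Thus

$$
\frac1t\int_0^t c(\tau)\,d\tau\longrightarrow\mu_y+\mu_z-\delta\quad\text{almost surely.} \tag{2}
$$

Second, recall that a finite lottery $\boldsymbol x'$ is a *mean-preserving spread* of $\boldsymbol x$ if their distributions differ and they can be realized jointly with $\mathbf E[\boldsymbol x'\mid\boldsymbol x]=\boldsymbol x$ (Rothschild and Stiglitz, 1970). In that case $\max\boldsymbol x'\ge x_n$, and Jensen's inequality, applied conditionally on $\boldsymbol x$, gives

$$
\mathbf E\,\phi(\boldsymbol x)<\mathbf E\,\phi(\boldsymbol x') \tag{3}
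$$

whenever $\phi$ is strictly convex on an interval containing the support of $\boldsymbol x'$.

## 4 Key Result

The theorem says that idiosyncratic and aggregate risk contribute their means to growth, whereas heritable risk contributes more. The intuition is that a high birth rate raises both the number of an agent's children and the value of each child. The gain from a good draw therefore outweighs the loss from an equally bad one.

**Theorem 1** (Heller and Robson, 2021, Theorem 1).

*(a) The equation*

$$
s=\lambda\sum_{k=1}^n\frac{q_kx_k}{\lambda+s-x_k} \tag{4}
$$

*has exactly one solution $x^*$ in $(x_n-\lambda,\infty)$, and $x^*<x_n$.*

*(b) Almost surely,*

$$
\lim_{t\to\infty}\frac{\ln w(t)}{t}=x^*+\mu_y+\mu_z-\delta .
$$

*(c) We have $x^*>\mu_x$, so $x^*$ is positive and lies in $\bigl(\max(\mu_x,x_n-\lambda),\,x_n\bigr)$. Replacing $\boldsymbol x$ by a mean-preserving spread strictly increases $x^*$.*

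*(d) We have $x^*\to x_n$ as $\lambda\to0$, and $x^*\to\mu_x$ as $\lambda\to\infty$.*

Heller and Robson call $x^*$ the unique positive solution of (4) and display the interval in (c) alongside the equation. Uniqueness must be understood on the range $s>x_n-\lambda$, as it is in their proof. In the example of Section 2, both $s=6$ and $s=1$ solve (4).

*Sketch of proof (the complete proof is in Appendix A).* Give an agent with birth rate $x$ the weight $v(x)$, scaled so that a fresh draw has expected weight one. Per unit of time, her heritable component adds $xv(x)$ to the total weight through births and $\lambda(1-v(x))$ through redraws. The sum is the same multiple $s$ of her own weight, whatever $x$ is, exactly when $v(x)=\lambda/(\lambda+s-x)$. The scaling condition $\mathbf E\,v(\boldsymbol x)=1$ is then equivalent to (4), so the total weight grows at rate $x^*+c(t)$ at all times. Since $v$ is convex, a spread raises its expectation, and $s$ must rise to bring this expectation back to one.

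## 5 Discussion

**Global stability.** Heller and Robson pass from (1) to the nonlinear system for the shares $w_k/w$, find its fixed point, and invoke a global stability theorem of Goh (their Lemma 1). Equation (6) below replaces this analysis. It also bounds the error at every finite time, including when some types are initially absent. Convergence of the shares is not an assertion of the theorem, and we neither use nor prove it.

Avoiding Goh's theorem also avoids a gap in the arXiv version of their proof. The comparison matrix chosen there is diagonal, whereas the lemma requires its off-diagonal entries to bound cross-derivatives of absolute value $x_j$.

**Convexity.** The idea of treating spreads through convexity of the defining equation is Heller and Robson's. We apply it to the weights, evaluated at the growth rate of the *riskier* lottery. This keeps both supports to the left of the pole of the weight function, however large the spread.

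**Spectral methods.** Apart from the common term $c(t)$, equation (1) is a linear mutation–selection system. The standard treatment of such systems uses the Perron–Frobenius theorem to obtain a dominant eigenvalue and convergence to its eigenvector (see, e.g., Hermisson et al., 2002). For equal probabilities $q_k$, Bernard, Bouchaud, and Le Doussal (2026) compute the characteristic polynomial by the matrix determinant lemma and locate all its roots. They arrive at the equation $\mathbf E\,v(\boldsymbol x)=1$ and at the limits in (d). In this language our weights form a left eigenvector. The proof does not need to show that its eigenvalue is simple or dominant, and it uses no other eigenvalue and no right eigenvector.

**Reproductive value.** Grafen (2006) gives a general account of Fisher's concept. Weighting by a dual eigenfunction is also the starting point of the entropy method of Michel, Mischler, and Perthame (2004).

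The work closest to ours is Cloez and Gabriel (2022). They study Kingman's (1978) house-of-cards model in continuous time, which is the analogue of (1) with a continuum of types. They write down the same weights, pass to a conservative equation, and prove convergence by coupling and entropy estimates. Their conclusions about the composition of the population are much finer than Theorem 1 requires. With finitely many types the weights are bounded above and away from zero, so the growth rate follows without those estimates.

## 6 Conclusion

Under heritable risk, the growth of the head count depends on the composition of the population, but the growth of total reproductive value does not. The two totals stay within a constant factor of each other, so they have the same long-run growth rate. The advantage of heritable risk then follows from the convexity of reproductive value in the birth rate.

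## Appendix A: Proof of Theorem 1

For $x<\lambda+s$, define

$$
v_s(x)=\frac{\lambda}{\lambda+s-x}.
$$

This function is positive, strictly decreasing in $s$, and strictly increasing and strictly convex in $x$. Clearing the denominator gives

$$
(x-\lambda)\,v_s(x)+\lambda=s\,v_s(x). \tag{5}
$$

**(a)** On $(x_n-\lambda,\infty)$, the function $H(s)=\sum_kq_kv_s(x_k)$ is continuous and strictly decreasing. It tends to infinity as $s\downarrow x_n-\lambda$. Also $H(x_n)<1$, because $v_{x_n}(x_k)\le1$, strictly for $k<n$. Hence $H(x^*)=1$ for exactly one $x^*$ in this range, and $x^*<x_n$.

Averaging (5) over the lottery gives

$$
\sum_kq_kx_kv_s(x_k)-s=(s+\lambda)\bigl(H(s)-1\bigr).
$$

Since $s+\lambda>x_n>0$, equation (4) is equivalent on this range to $H(s)=1$. From now on write $v=v_{x^*}$.

**(b)** Let $V(t)=\sum_kv(x_k)w_k(t)$. Multiply (1) by $v(x_k)$ and sum over $k$. The last term of (1) contributes $\lambda H(x^*)w=\lambda\sum_kw_k$, so by (5),

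$$
\dot V=\sum_k\bigl[(x_k-\lambda)v(x_k)+\lambda\bigr]w_k+c(t)V=\bigl(x^*+c(t)\bigr)V. \tag{6}
$$

Thus $V(t)=V(0)\exp\bigl(x^*t+\int_0^tc(\tau)\,d\tau\bigr)$. Since $v(x_1)w\le V\le v(x_n)w$ and $w(0)=1$,

$$
\Bigl|\,\ln w(t)-x^*t-\int_0^tc(\tau)\,d\tau\,\Bigr|\le\ln\frac{v(x_n)}{v(x_1)}\qquad\text{for all }t\ge0 .
$$

Divide by $t$ and apply (2).

**(c)** By Jensen's inequality, $v(\mu_x)<\mathbf E\,v(\boldsymbol x)=1=v(x^*)$. Hence $\mu_x<x^*$.

Let $\boldsymbol x'$ be a mean-preserving spread of $\boldsymbol x$, and let $s$ be the solution that part (a) assigns to $\boldsymbol x'$. Then $\lambda+s>\max\boldsymbol x'\ge x_n$, so (3) applies to $v_s$ and gives

$$
H(s)=\mathbf E\,v_s(\boldsymbol x)<\mathbf E\,v_s(\boldsymbol x')=1=H(x^*).
$$

Since $H$ is decreasing, $s>x^*$.

**(d)** The first limit follows from $x_n-\lambda<x^*<x_n$. As $\lambda\to\infty$, the solution $x^*$ stays in $(\mu_x,x_n)$, so each $v(x_k)$ tends to one. By (4), $x^*=\sum_kq_kx_kv(x_k)\to\mu_x$. ∎
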